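\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathrm U}
\newcommand{\Uh}{\overline{\U}(\h)}
\newcommand{\Uk}{\overline{\U}(\kk)}
\newcommand{\Z}{\mathrm Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\Rel}{\mathfrak R}
\newcommand{\zr}{\mathring z}
\newcommand{\tr}{\mathring t}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Defining Relations of Diagonal Reduction Algebras\\ of $\gl$ Type from a Single Commutator}
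\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Khoroshkin--Ogievetsky presentation of the reduction algebra of the pair $(\gl_n\oplus\gl_n,\gl_n)$. The relations are read off from the matrix of one commutator acting on highest vectors. The same argument shows that the reflection equation presents this algebra over the localized Cartan ring, and not only over its field of fractions.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

This paper gives a new proof of the main theorem of Khoroshkin and Ogievetsky \cite{KO3}, the explicit presentation of the diagonal reduction algebra of $\gl_n$.

Let $\kk$ be a reductive subalgebra of a Lie algebra $\g$. The decomposition of a $\g$-module under $\kk$ is recorded by its $\kk$-highest vectors, on which an algebra introduced by Mickelsson \cite{M} acts. After localization this algebra becomes a double coset space of $\U(\g)$, with a product given by the extremal projector \cite{AST,Zh,KO1}. It is called the reduction algebra, and its coefficients lie in a localization $\Uh$ of the enveloping algebra of the Cartan subalgebra of $\kk$. For $\g=\gl_n\oplus\gl_n$ and the diagonal $\kk$ one obtains the algebra $\Z_n$ attached to the decomposition of tensor products.

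The theorem of \cite{KO3} says that a certain list $\Rel$ of relations defines $\Z_n$ over $\Uh$. Its proof occupies two papers. In \cite{KO3} sample relations are computed for $n\le4$ from a recurrence for the projector. They are carried to all $n$ by a stabilization theorem and to all indices by the Zhelobenko automorphisms. The completeness of $\Rel$ is taken from \cite{KO2}, where it rests on an asymptotic argument, on stabilization, and on determinants of Cauchy type. The recurrence and the automorphisms remain the working tools in the recent paper \cite{B} on symplectic Lie algebras.

The closest earlier work is \cite{KO4}, where the same authors show that a matrix of generators of $\Z_n$ satisfies a dynamical reflection equation. They derive it from homomorphisms to algebras of $\h$-deformed differential operators, again with the Zhelobenko automorphisms. Its completeness is proved there over the field of fractions of $\Uh$, using \cite{KO2}. Completeness over $\Uh$ itself is stated only as plausible.

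Our proof has two steps. First, we omit the commutation relations among the elements of the complement to $\kk$ in $\g$. The reduction algebra of the resulting algebra is free, and $\Z_n$ is its quotient by the classes of the omitted relations. Second, the omitted relations are the coefficients of one commutator $[K,\sigma]$ acting on a module $M\otimes\mathbb C^n\otimes\mathbb C^n$, where $\sigma$ is the flip. We compute the matrix of this commutator on highest vectors, for all $n$ and all indices at once. Its entries give the list $\Rel$. Since the module is generated by its highest vectors, no relation is lost, so validity and completeness are obtained together. As a by-product, the reflection equation is complete over $\Uh$.

We use only the Poincar\'e--Birkhoff--Witt (PBW) theorem and the facts about the extremal projector that enter the definition of $\Z_n$. The Zhelobenko automorphisms, the recurrence, stabilization, limits and determinants are not needed, and no result of \cite{KO2,KO3,KO4} is assumed.

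Several ingredients are known, although we prove them here. The reflection equation, with its $R$-matrix and its matrix of generators, is due to \cite{KO4}. The triangularity in Lemma~\ref{lem:prod}, and its use for ordering, come from \cite[Section~2]{KO2}; a categorical counterpart is the monoidality of generic parabolic restriction \cite{KS}. The coefficients in Lemma~\ref{lem:phi} are lowering operators of Nagel--Moshinsky type \cite{NM}, which are applied to Mickelsson algebras in \cite{MS}. Lemma~\ref{lem:sigma} is Young's seminormal form, obtained by the exchange construction of \cite{EV}. Split Casimir operators and flips acting on such tensor products are familiar from degenerate affine and two-boundary Hecke algebras \cite{AS,D}. The contribution of this paper is the identification of $\Rel$ with the entries of the commutator, and the completeness argument.

\section{Notation}

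The ground field is $\mathbb C$. Let $\mathcal E^{(1)}_{ij}$ and $\mathcal E^{(2)}_{ij}$ be the matrix units of the two summands of $\g=\gl_n\oplus\gl_n$. The elements $e_{ij}=\mathcal E^{(1)}_{ij}+\mathcal E^{(2)}_{ij}$ form a basis of $\kk\simeq\gl_n$, and the elements $E_{ij}=\mathcal E^{(1)}_{ij}-\mathcal E^{(2)}_{ij}$ form a basis of a complement $\p$. The algebra $\U(\g)$ is defined by the relations
\begin{gather}
[e_{ij},e_{kl}]=\delta_{jk}e_{il}-\delta_{il}e_{kj},\qquad
[e_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{il}E_{kj},\label{eq:eE}\\
[E_{ij},E_{kl}]=[e_{ij},e_{kl}].\label{eq:EE}
\end{gather}
We write $\kk=\n_-+\h+\n$, with $\n$ upper triangular. The weight of $e_{ij}$ and of $E_{ij}$ is $\ve_i-\ve_j$. For weights, $\mu<\nu$ means that $\nu-\mu$ is a nonempty sum of positive roots. The module $V=\mathbb C^n$ has the basis $v_1,\dots,v_n$, with $e_{ij}v_k=\delta_{jk}v_i$.

Put
\[
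x_i=e_{ii}-i,\qquad x_{ij}=x_i-x_j;
\]
these are $\mathring h_i$ and $\mathring h_{ij}$ in \cite{KO3}. A bar over an algebra denotes its localization at all $x_{ij}+l$ with $i\ne j$, $l\in\mathbb Z$. For $\xi\in\Uh$ and an integral weight $\mu=\sum\mu_i\ve_i$, let $\xi[\mu]$ be the result of the substitution $x_i\mapsto x_i+\mu_i$. Then
\begin{equation}\label{eq:shift}
\xi\,y=y\,\xi[\mu]\qquad\text{for $y$ of weight }\mu .
\end{equation}
The word \emph{span} always means span over $\Uh$. By \eqref{eq:shift}, the left and right spans of weight elements coincide.

\section{Reduction algebra $\Z_n$}

We recall the definition of the algebra and the form of its ordering relations.

{\bf 1.} The extremal projector \cite{AST} is a series
\begin{equation}\label{eq:P}
P=1+\sum_s y_s^-\,y_s^+\,\xi_s\qquad\text{with}\qquad \n P=P\n_-=0 .
\end{equation}
Here $\xi_s\in\Uh$, the elements $y^+_s\in\U(\n)$ and $y^-_s\in\U(\n_-)$ have weights $\gamma_s>0$ and $-\gamma_s$, and each weight occurs finitely many times.

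Call a $\Uk$-module $N$ \emph{admissible} if each vector is killed by a power of $\n$. Then $N\otimes V$ is admissible too. By \eqref{eq:P}, $P$ acts on $N$ as the projection along $\n_-N$ onto the space $N^\n$ of highest vectors, that is, of vectors killed by $\n$. Moreover,
\begin{equation}\label{eq:gen}
N=\U(\n_-)N^\n .
\end{equation}
Indeed, the quotient of $N$ by the submodule on the right is admissible and is killed by $P$. So it has no nonzero highest vector, and is therefore zero.

{\bf 2.} Let $\mathcal A$ be an algebra containing $\U(\kk)$ which, under the adjoint action of $\kk$, is a sum of finite-dimensional modules with integral weights. The module $M=\overline{\mathcal A}/\overline{\mathcal A}\n$ is admissible; let $\one\in M$ be the class of $1$. The \emph{reduction algebra} of $\mathcal A$ is the space
\[
\Z(\mathcal A)=\overline{\mathcal A}/(\n_-\overline{\mathcal A}+\overline{\mathcal A}\n)
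\]
with the associative product $\cl a\diamond\cl b=\cl{aPb}$, where $\cl a$ is the class of $a$ \cite{KO1}. We identify $\Z(\mathcal A)=M/\n_-M$ with $M^\n$. Then
\begin{equation}\label{eq:prod}
\cl a=Pa\one,\qquad \cl a\diamond m=Pam\quad(m\in M^\n).
\end{equation}
The sign $\diamond$ is omitted from now on.

{\bf 3.} By definition $\Z_n=\Z(\U(\g))$. Put $z_{ij}=\cl{E_{ij}}$ and $t_i=z_{ii}$. The \emph{free ring} is the ring generated by $\Uh$ and symbols $z_{ij}$ of weights $\ve_i-\ve_j$, subject to \eqref{eq:shift} only. We identify a relation $a=b$ with the element $a-b$ of the free ring. A set of relations is \emph{defining} if $\Z_n$ is the quotient of the free ring by the ideal that the set generates.

Denote pairs of indices by capital letters. Fix a total order on them such that $I\prec J$ whenever the weight of $E_I$ is smaller than that of $E_J$. The \emph{ordering relations} are the relations in $\Z_n$ of the form
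\begin{equation}\label{eq:ord}
z_Iz_J=\sum_{K\preceq L}\mathrm B_{IJKL}\,z_Kz_L+\mathrm D_{IJ},\qquad I\succ J,
\end{equation}
with coefficients in $\Uh$. Their existence and uniqueness will be part of what we prove.

\section{Main results}

We introduce the variables in which the relations are written, list the relations, and state the two theorems. All proofs are in Section~\ref{sec:proofs}.

\subsection{New variables}

For $i\ne j$ the following are units of $\Uh$:
\[
A_{ij}=\frac{x_{ij}}{x_{ij}-1},\quad A'_{ij}=A_{ij}^{-1},\quad
B_{ij}=\frac{x_{ij}-1}{x_{ij}-2},\quad B'_{ij}=B_{ij}^{-1},\quad
C'_{ij}=\frac{x_{ij}-3}{x_{ij}-2}.
\]
We also put
\[
c_{ij}=\begin{cases}1-x_{ij}^{-2},&i<j,\\ 1,&i\ge j,\end{cases}\qquad
d_{ij}=\begin{cases}x_{ij}^{-1},&i\ne j,\\ 0,&i=j,\end{cases}\qquad
\phi_i=\prod_{a<i}A_{ai}.
\]
All $c_{ij}$ and $\phi_i$ are units, and $c_{ij}c_{ji}=A'_{ij}A'_{ji}$ for $i\ne j$. Define
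\begin{equation}\label{eq:new}
\zr_{ij}=z_{ij}\phi_i-\delta_{ij}\sum_{k<i}t_k\frac1{x_{ki}-1}\prod_{a<k}A_{ai},\qquad \tr_i=\zr_{ii}.
\end{equation}
These are the variables $\zr_{ij}$ and $\tr_i$ of \cite[Section~4]{KO3}, in the explicit form given there. The change of variables is triangular, and invertible over $\Uh$.

\subsection{Defining relations}

Here is the list $\Rel$, with the numbering of types used in \cite{KO3}. Within each relation, different letters denote different indices.

{\bf 1.} For $j<k$,
\begin{equation}\label{r1}
z_{ij}z_{ik}=z_{ik}z_{ij}A_{kj},\qquad z_{ji}z_{ki}=z_{ki}z_{ji}A'_{kj}.
\end{equation}

{\bf 2.} For $i<k$,
\begin{equation}\label{r2}
z_{ij}z_{kl}-z_{kl}z_{ij}c_{lj}=z_{kj}z_{il}\Big(\frac1{x_{ik}}-\frac1{x_{jl}}\Big).
\end{equation}
Here $c_{lj}=1$ for $j<l$, and $c_{lj}=A'_{jl}A'_{lj}$ for $j>l$.

{\bf 3a.} The six relations of this type, one for each arrangement of $i,k,j$, are
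\begin{multline}\label{r3a}
\zr_{ik}\zr_{kj}\,\kappa-\zr_{kj}\zr_{ik}B_{ki}\\
=-\Big((\tr_i-\tr_k)\frac{x_{ij}+1}{x_{ik}x_{ij}}+(\tr_k-\tr_j)\frac{x_{ij}-1}{x_{kj}x_{ij}}\Big)\zr_{ij}
+\sum_{a\ne i,j,k}\zr_{aj}\zr_{ia}\frac{B_{ai}}{x_{ka}+1},
\end{multline}
where
\begin{equation}\label{eq:kappa}
\kappa=\left\{\begin{matrix}A'_{ik},&i<k\\ A_{ki},&i>k\end{matrix}\right\}
\left\{\begin{matrix}A'_{jk}B_{jk},&j<k\\ 1,&j>k\end{matrix}\right\}
\left\{\begin{matrix}A_{ji}B'_{ji},&j<i\\ 1,&j>i\end{matrix}\right\}.
\end{equation}

{\bf 3b.} There are three families:\footnote{In the text of \cite{KO3} that we used, the fraction bar in the last coefficient of \eqref{r3b2} is missing. This is a misprint.}
\begin{align}
\zr_{ij}\tr_i={}&\tr_i\zr_{ij}C'_{ji}-\tr_j\zr_{ij}\frac1{x_{ij}+2}-\sum_{a\ne i,j}\zr_{aj}\zr_{ia}\frac1{x_{ia}+2},\label{r3b1}\\
\zr_{ij}\tr_j={}&-\tr_i\zr_{ij}\frac{C'_{ji}}{x_{ij}-1}+\tr_j\zr_{ij}A_{ij}A'_{ji}B_{ji}
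+\sum_{a\ne i,j}\zr_{aj}\zr_{ia}A_{ij}A'_{ji}\frac{B_{ai}}{x_{ja}+1},\label{r3b2}\\
\zr_{ij}\tr_k={}&\tr_i\zr_{ij}\frac{(x_{ij}+3)B_{ji}}{(x_{ik}^2-1)(x_{jk}-1)}
+\tr_j\zr_{ij}\frac{(x_{ij}+1)B_{ji}}{(x_{ik}-1)(x_{jk}-1)^2}
+\tr_k\zr_{ij}A_{ik}A_{ki}A_{jk}B'_{jk}\notag\\
&-\Big(\zr_{kj}\zr_{ik}B_{ki}+\sum_{a\ne i,j,k}\zr_{aj}\zr_{ia}\frac{B_{ai}}{x_{ka}+1}\Big)\frac{x_{ij}+1}{(x_{ik}-1)(x_{jk}-1)}.\label{r3b3}
\end{align}

{\bf 4a, 4b.} The relations of weight zero are
\begin{gather}
[\tr_i,\tr_j]=0,\label{r4a}\\
[\zr_{ij},\zr_{ji}]=x_{ij}-\frac{(\tr_i-\tr_j)^2}{x_{ij}}
+\sum_{a\ne i,j}\Big(\frac1{x_{ja}+1}\zr_{ai}\zr_{ia}-\frac1{x_{ia}+1}\zr_{aj}\zr_{ja}\Big).\label{r4b}
\end{gather}

\begin{theorem}[Khoroshkin--Ogievetsky]\label{thm:main}
The relations $\Rel$ hold in $\Z_n$ and are defining. The ordering relations \eqref{eq:ord} exist and are unique, and they have the same span over $\Uh$ as $\Rel$.
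\end{theorem}

\subsection{Reflection equation}

Put $s_{ij}=\frac12(z_{ij}+\delta_{ij}e_{ii})$; this is the class of $\mathcal E^{(1)}_{ij}$. Following \cite{KO4}, let $L$ and $\hat R$ be the matrices, with upper indices labelling rows, whose nonzero entries are
\begin{gather*}
L^i_j=s_{ij}\prod_{b>j}A_{jb}-\delta_{ij}\sum_{m>i}s_{mm}\frac1{x_{im}-1}\prod_{b>m}A_{ib},\\
\hat R^{ij}_{ji}=c_{ij},\qquad \hat R^{ij}_{ij}=d_{ij}\quad(i\ne j).
\end{gather*}
Write $L_1=L\otimes1$.

\begin{theorem}\label{thm:RE}
The entries of the equation
\begin{equation}\label{eq:RE}
\hat RL_1\hat RL_1-L_1\hat RL_1\hat R=\hat RL_1-L_1\hat R
\end{equation}
have the same span over $\Uh$ as $\Rel$. In particular, they are defining relations for $\Z_n$ over $\Uh$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{The free cover}

Let $\T$ be the algebra generated by the $e_{ij}$ and $E_{ij}$ subject to \eqref{eq:eE} alone. It is the smash product of the tensor algebra $\bigoplus_r\p^r$ with $\U(\kk)$. The algebra $\U(\g)$ is its quotient by the ideal generated by the elements
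\[
w_{IJ}=[E_I,E_J]-[e_I,e_J].
\]
Their $\mathbb C$-linear combinations form a subspace $W$, invariant under the adjoint action of $\kk$. From now on all calculations take place in $\Z(\T)$, and $M=\Tb/\Tb\n$.

For an invariant subspace $U\subset\T$, let $\cl U$ be the span of the classes of its elements. Since $\Uk U=U\Uk=\U(\n_-)U\,\Uh\U(\n)$,
\begin{equation}\label{eq:image}
\text{the image of $U\Uk$ in $\Z(\T)$ is }\cl U .
\end{equation}

\begin{lem}\label{lem:prod}
Let $U,U'\subset\T$ be finite-dimensional invariant subspaces with weight bases $\{u_a\}$ and $\{u'_b\}$. Then $\cl{u_a}\cl{u'_b}-\cl{u_au'_b}$ lies in the span of those $\cl{u_cu'_d}$ for which $u_c$ has smaller weight than $u_a$. Hence the families $\cl{u_a}\cl{u'_b}$ and $\cl{u_au'_b}$ are related by a unitriangular matrix, and both span $\cl{UU'}$.
\end{lem}

\begin{proof}
Insert \eqref{eq:P} into $u_aPu'_b$ and move each $\xi_s$ to the right. Modulo $\Tb\n$, the product $y_s^+u'_b$ is an element of $U'$. Modulo $\n_-\Tb$, the product $u_ay^-_s$ is an element of $U$ whose weight is that of $u_a$ minus $\gamma_s$.
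\end{proof}

\begin{prop}\label{prop:free}
{\rm(a)} $\Z(\T)$ is the free ring.

{\rm(b)} The kernel of the surjection $\Z(\T)\to\Z_n$ is the ideal generated by $\cl W$.

{\rm(c)} The ordering relations exist, are unique, and span $\cl W$.
\end{prop}

\begin{proof}
(a) By the PBW theorem, the classes of the words in the $E_I$ form a basis of $\Z(\T)$ over $\Uh$. Apply Lemma~\ref{lem:prod} to $U=\p$, $U'=\p^{r-1}$. By induction on $r$, the words of length $r$ in the $z_I$ form a basis of $\cl{\p^r}$.

(b) The kernel is the image of $\Tb W\Tb=\sum_{r,s}\p^rW\p^s\,\Uk$. By \eqref{eq:image} and Lemma~\ref{lem:prod}, this image is $\sum_{r,s}\cl{\p^r}\cl W\cl{\p^s}$.

(c) The classes $\cl{w_{IJ}}$ with $I\succ J$ span $\cl W$. By Lemma~\ref{lem:prod}, $\cl{w_{IJ}}$ equals $z_Iz_J$ plus a combination of $1$ and of products $z_Kz_L$ with $K\prec I$. By induction on $I$, we remove the products with $K\succ L$ by subtracting multiples of earlier relations. This gives relations of the form \eqref{eq:ord} which span $\cl W$.

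Consequently $1$ and the products $z_Kz_L$, $K\preceq L$, span the image of $\Uh+\cl{\p^2}$ in $\Z_n$. By the PBW theorem this image is free, with a basis consisting of $1$ and the classes $\cl{E_KE_L}$, $K\preceq L$. A spanning set with as many elements as a basis is a basis, so the coefficients in \eqref{eq:ord} are unique.
\end{proof}

It remains to show that $\Rel$ spans $\cl W$.

\subsection{Highest vectors}

Define $f_{ik}\in\Uk$, of weight $\ve_i-\ve_k$, by $f_{ik}=0$ for $k>i$, $f_{ii}=1$, and
\begin{equation}\label{eq:f}
f_{ik}\,(x_{ki}-1)=-\sum_{a>k}e_{ak}f_{ia}\qquad\text{for }k<i .
\end{equation}
For an admissible module $N$ and $m\in N^\n$ put
\[
\Phi_i(m)=\sum_kf_{ik}m\otimes v_k\in N\otimes V .
\]
The maps $\Phi_i$ commute with homomorphisms of modules, and
\begin{equation}\label{eq:lead}
(P\otimes1)\Phi_i(m)=m\otimes v_i .
\end{equation}

\begin{lem}\label{lem:phi}
$(N\otimes V)^\n=\bigoplus_i\Phi_i(N^\n)$.
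\end{lem}

\begin{proof}
To see that $\Phi_i(m)$ is a highest vector, it suffices to check that
\[
e_{p,p+1}f_{ik}\equiv-\delta_{pk}f_{i,p+1}\pmod{\Uk\n}.
\]
This is clear for $k\ge i$. For $k<i$ we use descending induction on $k$, which gives
\[
e_{p,p+1}\sum_{a>k}e_{ak}f_{ia}\equiv
\sum_{a>k}\big(\delta_{a,p+1}e_{pk}-\delta_{pk}e_{a,p+1}\big)f_{ia}-\sum_{a>k}\delta_{ap}\,e_{pk}f_{i,p+1}.
\]
For $p<k$ all terms vanish, and for $p>k$ the two nonzero terms cancel. For $p=k$ the right side is
\[
(x_{k,k+1}-1)f_{i,k+1}-\sum_{a>k+1}e_{a,k+1}f_{ia}=f_{i,k+1}(x_{ki}-1).
\]
This equality is trivial if $k+1=i$. Otherwise the left side is $f_{i,k+1}x_{k,k+1}+f_{i,k+1}(x_{k+1,i}-1)$, by \eqref{eq:shift} and \eqref{eq:f}. Comparison with \eqref{eq:f} completes the induction.

Conversely, if $\sum_{k\le i}m_k\otimes v_k$ is a highest vector, then $m_i\in N^\n$, and subtracting $\Phi_i(m_i)$ lowers $i$. The sum is direct by \eqref{eq:lead}.
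\end{proof}

The operators
\[
X=\sum_{a,b}e_{ab}\otimes e_{ba},\qquad Y=\sum_{a,b}E_{ab}\otimes e_{ba}
\]
on $M\otimes V$ commute with $\kk$, by \eqref{eq:eE}. The matrix of $Y$ on highest vectors consists exactly of the variables \eqref{eq:new}.

\begin{lem}\label{lem:XY}
For $m\in M^\n=\Z(\T)$,
\[
X\Phi_i(m)=\Phi_i\big((x_i+1)m\big),\qquad Y\Phi_i(m)=\sum_j\Phi_j(\zr_{ij}m).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:phi} and \eqref{eq:lead}, it is enough to compare the images under $P\otimes1$.

For $X$, the coefficient of $v_j$ is $P\sum_ke_{kj}f_{ik}m$. The terms with $k>j$ vanish. For $k<j$ we have $e_{kj}f_{ik}m=-f_{ij}m$, because $e_{kj}\Phi_i(m)=0$. This leaves $(e_{jj}-j+1)Pf_{ij}m=\delta_{ij}(x_i+1)m$.

For $Y$, the coefficient of $v_j$ is $u_1m$, where $u_k=\sum_{a\ge k}\cl{E_{aj}f_{ia}}$; see \eqref{eq:prod}. Clearly $u_i=z_{ij}$. Let $k<i$. Since $[e_{ak},E_{kj}]=E_{aj}-\delta_{aj}E_{kk}$, formula \eqref{eq:f} gives
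\[
\cl{E_{kj}f_{ik}}(x_{ki}-1)=\sum_{a>k}\cl{(E_{aj}-\delta_{aj}E_{kk})f_{ia}}=u_{k+1}-\delta_{ij}t_k .
\]
Here we used that $\cl{E_{kk}f_{ij}}=0$ for $k<j<i$, because $E_{kk}$ commutes with the left factors $e_{aj}\in\n_-$ of $f_{ij}$. Therefore
\[
u_k=u_{k+1}A_{ki}-\delta_{ij}\,t_k\frac1{x_{ki}-1},
\]
and iteration gives $u_1=\zr_{ij}$.
\end{proof}

By Lemma~\ref{lem:phi} applied twice, each highest vector of $M\otimes V\otimes V$ is uniquely a sum of vectors
\[
\Phi_{ik}(m):=\Phi_k\big(\Phi_i(m)\big),\qquad m\in M^\n ,
\]
one for each pair $(i,k)$. Let $\sigma$ be the flip of the two copies of $V$, and let $\Pi=P\otimes1\otimes1$.

\begin{lem}\label{lem:sigma}
We have
\begin{equation}\label{eq:Pi}
\Pi\Phi_{ik}(m)=\begin{cases}m\otimes v_i\otimes v_k-x_{ik}^{-1}m\otimes v_k\otimes v_i,&i<k,\\ m\otimes v_i\otimes v_k,&i\ge k,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:sigma}
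\sigma\Phi_{ik}(m)=\Phi_{ik}(d_{ki}m)+\Phi_{ki}(c_{ik}m).
\end{equation}
\end{lem}

\begin{proof}
The map $P\otimes1\colon M\otimes V\to M^\n\otimes V$ commutes with $\h+\n_-$, if we let $\n_-$ act by zero on $M^\n$. So $\Pi\Phi_{ik}(m)=\sum_af_{ka}(m\otimes v_i)\otimes v_a$, where $\n_-$ now acts on $v_i$ only.

By \eqref{eq:f}, for $a<k$ the element $f_{ka}$ is $-e_{ka}(x_{ak}-1)^{-1}$ plus terms $e_{b_1a}e_{b_2b_1}\cdots e_{kb_r}\xi$, where $r\ge1$, $a<b_1<\dots<b_r<k$ and $\xi\in\Uh$. These longer products of matrix units vanish on $V$. The first term contributes only for $a=i$, and $x_{ik}-1$ acts on $m\otimes v_i$ as $x_{ik}$ acts on $m$. This proves \eqref{eq:Pi}.

By \eqref{eq:Pi}, $\Pi$ is injective on highest vectors. It commutes with $\sigma$, and both sides of \eqref{eq:sigma} have the same image under $\Pi$.
\end{proof}

\subsection{The commutator}

On $M\otimes V\otimes V$ put $X_1=X\otimes1$, $X_2=\sigma X_1\sigma$, and define $Y_1$, $Y_2$ likewise. The relations omitted in $\T$ are the coefficients of the operator
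\begin{equation}\label{eq:Fw}
F=[Y_1,Y_2]-[X_1,X_2]=\sum_{a,b,c,d}w_{(ab)(cd)}\otimes e_{ba}\otimes e_{dc}.
\end{equation}
The sum $X_2+\sigma$ is the operator $X$ for the $\kk$-module $M\otimes V$ in place of $M$. So it commutes with $X_1$ and $Y_1$. In particular $[X_1,X_2]=-[X_1,\sigma]$, and
\begin{equation}\label{eq:FK}
F=[K,\sigma],\qquad\text{where}\quad K=Y_1\sigma Y_1+X_1-1 .
\end{equation}

For a polynomial $G$ in $X_1$, $Y_1$ and $\sigma$, Lemmas~\ref{lem:XY} and~\ref{lem:sigma} provide entries $G^{ik}_{jl}\in\Z(\T)$, of weight $\ve_i+\ve_k-\ve_j-\ve_l$, such that
\[
G\Phi_{ik}(m)=\sum_{j,l}\Phi_{jl}\big(G^{ik}_{jl}m\big).
\]
By \eqref{eq:sigma},
\begin{equation}\label{eq:Gs}
(G\sigma)^{ik}_{jl}=G^{ik}_{jl}d_{ki}+G^{ki}_{jl}c_{ik},\qquad
(\sigma G)^{ik}_{jl}=d_{lj}G^{ik}_{jl}+c_{lj}G^{ik}_{lj}.
\end{equation}
Since $Y_1\Phi_{ik}(m)=\sum_a\Phi_{ak}(\zr_{ia}m)$, we find
\begin{gather}
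K^{ik}_{jl}=\zr_{kj}\,c_{lk}\,\zr_{il}+\delta_{kl}\Big(\sum_{a\ne k}\zr_{aj}\,d_{ka}\,\zr_{ia}+\delta_{ij}x_i\Big),\label{eq:K}\\
F^{ik}_{jl}=K^{ik}_{jl}d_{ki}+K^{ki}_{jl}c_{ik}-d_{lj}K^{ik}_{jl}-c_{lj}K^{ik}_{lj}.\label{eq:F}
\end{gather}

\begin{prop}\label{prop:span}
The entries $F^{ik}_{jl}$ span $\cl W$.
\end{prop}

\begin{proof}
Let $H\subset M^\n$ be their span. Put $M_0=\Uk\one$, so that $M_0^\n=\Uh\one$.

By \eqref{eq:Fw}, the vector $F\Phi_{ik}(\one)$ lies in $WM_0\otimes V\otimes V$. By \eqref{eq:image}, its image under $\Pi$ lies in $\cl W\otimes V\otimes V$. The triangular formula \eqref{eq:Pi} now shows that $H\subset\cl W$.

Conversely, consider the submodule $N=\U(\n_-)H$ of $M$. It satisfies $PN=H$. The operator $F$ sends each highest vector of $M_0\otimes V\otimes V$ into $N\otimes V\otimes V$. It commutes with $\kk$, so by \eqref{eq:gen} it sends all of $M_0\otimes V\otimes V$ there. Evaluating \eqref{eq:Fw} on the vectors $\one\otimes v_a\otimes v_c$, we get $W\one\subset N$. Applying $P$ gives $\cl W\subset H$.
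\end{proof}

Not all entries are needed. By \eqref{eq:FK} we have $F\sigma+\sigma F=0$. Since the $c$'s are units, \eqref{eq:Gs} expresses $F^{ki}_{jl}$ and $F^{ki}_{lj}$ through $F^{ik}_{jl}$ and $F^{ik}_{lj}$. For $i=k$ and $j\ne l$, it shows that $F^{ii}_{lj}$ is a multiple of $F^{ii}_{jl}$. Also $F^{ii}_{jj}=0$ by \eqref{eq:F}. We sort the entries by whether the upper and lower pairs have a common index, and conclude that $\cl W$ is spanned by
\begin{equation}\label{eq:list}
\begin{aligned}
&F^{ii}_{jl}\ \ (j<l),\qquad F^{ik}_{jj}\ \ (i<k),\qquad F^{ik}_{jl}\ \ (i<k),\\
&F^{ii}_{ij},\qquad F^{ij}_{jj},\qquad F^{ik}_{jk},\qquad F^{ik}_{kj},\qquad F^{ij}_{ij},\qquad F^{ij}_{ji}.
\end{aligned}
\end{equation}
In each of these nine families, different letters denote different indices.

\subsection{Derivation of relations}\label{sec:der}

The nine families \eqref{eq:list} give the nine families of relations in $\Rel$. To see this we substitute \eqref{eq:K} into \eqref{eq:F} and move coefficients by \eqref{eq:shift}.

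{\bf 1 and 2.} Suppose that $\{i,k\}\cap\{j,l\}=\varnothing$ and $i\le k$; here $i=k$ or $j=l$ is allowed. From the definitions, $\phi_bc_{ab}=\phi_b[\ve_a]$ for $a\ne b$. Hence
\[
K^{ik}_{jl}=z_{kj}\,\phi_k[\ve_l]\,z_{il}\,\phi_i=z_{kj}z_{il}\,\psi_{ik},\qquad \psi_{ik}:=\phi_i\,\phi_k[\ve_i],
\]
and likewise for $K^{ki}_{jl}$ and $K^{ik}_{lj}$. The same identity gives $\psi_{ki}c_{ik}=\psi_{ik}$. As $x_{jl}$ commutes with these products, we obtain
\[
F^{ik}_{jl}\,\psi_{ik}^{-1}=z_{ij}z_{kl}-z_{kl}z_{ij}c_{lj}-z_{kj}z_{il}(d_{ik}-d_{jl}).
\]
For four different indices this is \eqref{r2}. For $i=k$, $j<l$ it is $z_{ij}z_{il}A'_{lj}-z_{il}z_{ij}$, and for $i<k$, $j=l$ it is $z_{ij}z_{kj}-z_{kj}z_{ij}A'_{ki}$. Up to a unit, these are the two relations \eqref{r1}.

{\bf 3b.} Let $i\ne j$. Then
\[
K^{ii}_{ij}=c_{ji}\tr_i\zr_{ij},\qquad K^{ii}_{ji}=\zr_{ij}\tr_i+\sum_{a\ne i}\zr_{aj}\zr_{ia}\frac1{x_{ia}+2},
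\]
and $(1-d_{ji})\zr_{ij}=\zr_{ij}C'_{ji}$. So
\[
-c_{ji}^{-1}F^{ii}_{ij}=\zr_{ij}\tr_i-\tr_i\zr_{ij}C'_{ji}+\sum_{a\ne i}\zr_{aj}\zr_{ia}\frac1{x_{ia}+2},
\]
which is \eqref{r3b1}. Below, $\equiv$ means equality modulo the span of this relation.

For $k\ne i$ and any $j$, formula \eqref{eq:K} reads
\begin{equation}\label{eq:Kd}
K^{ik}_{jk}=-\zr_{ij}\tr_i\frac1{x_{ik}}+\sum_{a\ne i}\zr_{aj}\zr_{ia}\frac1{x_{ka}+1}+\delta_{ij}x_i ,
\end{equation}
where the term $a=k$ has denominator $1$. For $j\ne i$ we eliminate $\zr_{ij}\tr_i$ by \eqref{r3b1} and use the identity
\[
\frac1{x_{ik}(x_{ia}+2)}+\frac1{x_{ka}+1}=\frac{(x_{ik}+1)(x_{ia}+1)}{x_{ik}(x_{ia}+2)(x_{ka}+1)}=\frac{B_{ai}}{x_{ka}+1}A'_{ki}.
\]
The result is
\begin{equation}\label{eq:Q}
K^{ik}_{jk}\equiv Q_{ijk}A'_{ki},\qquad
Q_{ijk}:=-\tr_i\zr_{ij}\frac{C'_{ji}}{x_{ik}+1}+\sum_{a\ne i}\zr_{aj}\zr_{ia}\frac{B_{ai}}{x_{ka}+1}.
\end{equation}

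Since $K^{ji}_{jj}=\zr_{ij}\tr_jc_{ji}$, we have $F^{ij}_{jj}=\big(\zr_{ij}\tr_jA'_{ij}-K^{ij}_{jj}\big)A'_{ji}$. Thus
\[
F^{ij}_{jj}A_{ij}A_{ji}\equiv\zr_{ij}\tr_j-Q_{ijj}A_{ij}A'_{ji},
\]
which is \eqref{r3b2}.

Now let $i,j,k$ be different. The other three entries of $K$ with these indices are
\begin{equation}\label{eq:three}
K^{ki}_{jk}=\zr_{ij}\tr_kc_{ki},\qquad K^{ik}_{kj}=c_{jk}\tr_k\zr_{ij},\qquad K^{ki}_{kj}=\zr_{ik}c_{ji}\zr_{kj}.
\end{equation}
Moving $x_{jk}$ to the right across an element of weight $\ve_i-\ve_j$ turns it into $x_{jk}-1$. Hence
\[
F^{ik}_{jk}=\zr_{ij}\tr_kA'_{ik}A'_{ki}-\tr_k\zr_{ij}A_{jk}B'_{jk}+K^{ik}_{jk}\Big(\frac1{x_{jk}-1}-\frac1{x_{ik}}\Big),
\]
and by \eqref{eq:Q},
\[
F^{ik}_{jk}A_{ik}A_{ki}\equiv\zr_{ij}\tr_k-\tr_k\zr_{ij}A_{ik}A_{ki}A_{jk}B'_{jk}+Q_{ijk}\frac{x_{ij}+1}{(x_{ik}-1)(x_{jk}-1)}.
\]
This is \eqref{r3b3}: separate the terms $a=j$ and $a=k$ of $Q_{ijk}$, and note that $(x_{ij}+1)C'_{ji}=(x_{ij}+3)B_{ji}$.

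{\bf 3a.} By \eqref{eq:three},
\[
c_{jk}^{-1}F^{ik}_{kj}=c_{jk}^{-1}\zr_{ik}c_{ji}\zr_{kj}c_{ik}-\tr_k\zr_{ij}\Big(\frac1{x_{ik}}+\frac1{x_{jk}-1}\Big)-K^{ik}_{jk}.
\]
Multiply by $A_{ki}$ on the right. The first term becomes $\zr_{ik}\zr_{kj}$ times the product of $c_{ik}A_{ki}$, $c_{jk}^{-1}[-\ve_j]$ and $c_{ji}[-\ve_j]$. These are the three factors in \eqref{eq:kappa}. So
\[
c_{jk}^{-1}F^{ik}_{kj}A_{ki}\equiv\zr_{ik}\zr_{kj}\,\kappa-Q_{ijk}-\tr_k\zr_{ij}\frac{x_{ik}+x_{jk}-1}{(x_{ik}+1)(x_{jk}-1)}.
\]
The terms of $Q_{ijk}$ with $a\ne j$ appear as they stand in \eqref{r3a}. In the three terms containing $\zr_{ij}$, move the coefficients to the left; this replaces $x_{ij},x_{ik},x_{jk}$ by $x_{ij}-2,\,x_{ik}-1,\,x_{jk}+1$. Their total contribution is
\[
\Big(\tr_i\frac{x_{ij}+1}{x_{ik}x_{ij}}+\tr_j\frac{x_{ij}-1}{x_{jk}x_{ij}}-\tr_k\frac{x_{ik}+x_{jk}-1}{x_{ik}x_{jk}}\Big)\zr_{ij}.
\]
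The third fraction is the sum of the first two, because $x_{ij}=x_{ik}-x_{jk}$. We have obtained \eqref{r3a}.

{\bf 4a and 4b.} Here all terms commute with $\Uh$, and $K^{ij}_{ji}=\tr_j\tr_ic_{ij}$. Therefore
\[
F^{ij}_{ij}=[\tr_i,\tr_j]\,c_{ij}c_{ji},\qquad
c_{ij}^{-1}F^{ij}_{ji}=K^{ji}_{ji}-K^{ij}_{ij}-\frac{2\,\tr_j\tr_i}{x_{ij}}.
\]
The first expression is \eqref{r4a} up to a unit. By \eqref{eq:Kd},
\[
K^{ij}_{ij}=x_i-\frac{\tr_i^{\,2}}{x_{ij}}+\zr_{ji}\zr_{ij}+\sum_{a\ne i,j}\frac1{x_{ja}+1}\zr_{ai}\zr_{ia},
\]
so the second expression is \eqref{r4b} plus $x_{ij}^{-1}[\tr_i,\tr_j]$.

\subsection{Proof of Theorem \ref{thm:main}}

In Section~\ref{sec:der} the entries $F^{ii}_{ij}$ and $F^{ij}_{ij}$ became \eqref{r3b1} and \eqref{r4a} after multiplication by units. The other entries \eqref{eq:list} became the other relations of $\Rel$ after multiplication by units and addition of multiples of \eqref{r3b1} and \eqref{r4a}. These operations do not change the span. So $\Rel$ spans $\cl W$, by Proposition~\ref{prop:span}. All assertions of the theorem now follow from Proposition~\ref{prop:free}.\qed

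\subsection{Proof of Theorem \ref{thm:RE}}

Put $S=\frac12(X+Y)$. Since $X_2+\sigma$ commutes with $X_1$ and $Y_1$, and $X_1+\sigma$ commutes with $Y_2$, we have
\[
[X_1,X_2]=-[X_1,\sigma],\qquad [Y_1,X_2]=[X_1,Y_2]=-[Y_1,\sigma].
\]
It follows that
\begin{equation}\label{eq:FS}
\tfrac14F=S_1\sigma S_1\sigma-\sigma S_1\sigma S_1+S_1\sigma-\sigma S_1 .
\end{equation}
The calculation for $Y$ in Lemma~\ref{lem:XY} used only the adjoint action of $\kk$ on the $E_{ab}$. So $S\Phi_i(m)=\sum_j\Phi_j(\Lambda_{ij}m)$, where $\Lambda_{ij}$ is given by \eqref{eq:new} with each $z_{ab}$ replaced by $s_{ab}$.

Let $i'=n+1-i$. The automorphism $\theta\colon e_{ij}\mapsto-e_{j'i'}$, $E_{ij}\mapsto-E_{j'i'}$ of $\T$ preserves $\n$, $\n_-$, $\h$ and $W$. It therefore induces an automorphism of $\Z(\T)$ preserving $\cl W$. From $\theta(x_{ij})=x_{j'i'}$ we get
\[
\theta(\Lambda_{ij})=-L^{j'}_{i'},\qquad \theta(d_{ki})=d_{i'k'},\qquad \theta(c_{ik})=c_{k'i'}.
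\]
Form the matrices of $S_1$ and $\sigma$ on highest vectors, with the indices of the image labelling rows, so that composition is matrix multiplication. After the relabelling $i\mapsto i'$, the automorphism $\theta$ turns these matrices into $-L_1$ and $\hat R$. By \eqref{eq:FS}, the entries of \eqref{eq:RE} are the elements $-\frac14\theta(F^{ik}_{jl})$. They span $\theta\cl W=\cl W$, which is the span of $\Rel$.\qed

\section{Example: $n=2$}

Put $h=e_{11}-e_{22}$, $t=t_1-t_2$, $z_+=z_{12}$ and $z_-=z_{21}$. Then $x_{12}=h+1$, and \eqref{eq:new} gives
\[
\zr_{12}=z_+,\qquad \zr_{21}=z_-\frac{h+1}h,\qquad \tr_1-\tr_2=t\,\frac{h+1}h .
\]
Relations of the types 1, 2 and 3a do not occur. The difference of \eqref{r3b1} and \eqref{r3b2} is
\[
\zr_{ij}(\tr_i-\tr_j)=(\tr_i-\tr_j)\zr_{ij}\,\frac{x_{ij}(x_{ij}+3)}{(x_{ij}-1)(x_{ij}+2)} .
\]
Together with \eqref{r4b} this yields
\[
z_+t=tz_+\frac{h+4}{h+2},\qquad tz_-=z_-t\,\frac{h+2}h,\qquad
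z_+z_-=h-\frac{t^2}h+z_-z_+\frac{h(h+3)}{(h+1)(h+2)},
\]
in agreement with the relations for $\mathfrak{sl}_2$ in \cite[Section~6]{KO3}.

\begin{thebibliography}{99}
\small

\bibitem{AS} Arakawa T., Suzuki T., Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra, \emph{J. Algebra} \textbf{209} (1998), 288--304.

\bibitem{AST} Asherova R.M., Smirnov Yu.F., Tolstoy V.N., Description of a class of projection operators for semisimple complex Lie algebras, \emph{Math. Notes} \textbf{26} (1979), 499--504.

\bibitem{B} Baker D., Reduction algebras involving symplectic Lie algebras, arXiv:2609.27116.

\bibitem{D} Daugherty Z., Degenerate two-boundary centralizer algebras, \emph{Pacific J. Math.} \textbf{258} (2012), 91--142, arXiv:1007.3950.

\bibitem{EV} Etingof P., Varchenko A., Exchange dynamical quantum groups, \emph{Comm. Math. Phys.} \textbf{205} (1999), 19--52.

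\bibitem{KS} Kalmykov A., Safronov P., A categorical approach to dynamical quantum groups, arXiv:2008.09081.

\bibitem{KO1} Khoroshkin S., Ogievetsky O., Mickelsson algebras and Zhelobenko operators, \emph{J. Algebra} \textbf{319} (2008), 2113--2165, arXiv:math/0606259.

\bibitem{KO2} Khoroshkin S., Ogievetsky O., Diagonal reduction algebras of $\gl$ type, \emph{Funct. Anal. Appl.} \textbf{44} (2010), 182--198, arXiv:0912.4055.

\bibitem{KO3} Khoroshkin S., Ogievetsky O., Structure constants of diagonal reduction algebras of $\gl$ type, \emph{SIGMA} \textbf{7} (2011), 064, arXiv:1101.2647.

\bibitem{KO4} Khoroshkin S., Ogievetsky O., Diagonal reduction algebra and the reflection equation, \emph{Israel J. Math.} \textbf{221} (2017), 705--729; statements are quoted from arXiv:1510.05258, Section~4.1.

\bibitem{M} Mickelsson J., Step algebras of semi-simple subalgebras of Lie algebras, \emph{Rep. Math. Phys.} \textbf{4} (1973), 307--318.

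\bibitem{MS} Mudrov A., Stukopin V., Mickelsson algebras via Hasse diagrams, arXiv:2306.01592.

\bibitem{NM} Nagel J.G., Moshinsky M., Operators that lower or raise the irreducible vector spaces of $U_{n-1}$ contained in an irreducible vector space of $U_n$, \emph{J. Math. Phys.} \textbf{6} (1965), 682--694.

\bibitem{Zh} Zhelobenko D.P., \emph{Representations of reductive Lie algebras}, Nauka, Moscow, 1994.

\end{thebibliography}

\end{document}
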